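\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\RMod}{\mathsf{RMod}}
\newcommand{\GL}{\mathsf{GL}_1}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Rep}{\mathsf{Rep}}
\DeclareMathOperator{\hocolim}{\mathsf{hocolim}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{conj}{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[$\Omega SU(n)$ splits after finitely many suspensions]{Desuspension of ring maps and a finite splitting of $\Omega SU(n)$}
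\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $\Omega SU(n)$ splits as the wedge of its Mitchell--Richter summands after $n^2-3$ suspensions. This settles, for every $n$, the question of whether finitely many suspensions suffice. We also show that the number required tends to infinity with $n$, even at a single prime. The upper bound comes from a general theorem: if $X$ is a $c$-connected complex of dimension $d>c\geq 1$, then every multiplicative grading of $\Sigma^\infty_+\Omega X$ gives a wedge decomposition of the space $\Sigma^{d-c}\Omega X$.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

\subsection{Background}
A stable splitting of a finite complex always exists after finitely many suspensions, by the Freudenthal theorem. For an infinite complex this may or may not happen. James~\cite{James} split $\Omega\Sigma A$ after one suspension. Snaith~\cite{Snaith} split $\Omega^m\Sigma^m A$ stably, but Cohen and Mahowald~\cite{CM} showed that for double loop spaces of spheres no finite number of suspensions will do.

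The loop group $\Omega SU(n)$ resembles both examples, since it is the loop space of a finite complex and also a double loop space. Mitchell~\cite{Mitchell} filtered it by finite complexes
\[
\ast = F_{n,0}\subset F_{n,1}=\bb{CP}^{n-1}\subset F_{n,2}\subset\cdots\subset \Omega SU(n),
\]
and Mitchell and Richter proved that this \emph{Bott filtration} splits stably~\cite[Theorem 2.1]{CrabbMitchell}:
\[
\Sigma^\infty\Omega SU(n)\simeq\bigvee_{k\geq1}\Sigma^\infty F_{n,k}/F_{n,k-1}.
\]
Arone~\cite{Arone} later derived the splitting from Weiss calculus, and Hahn and Yuan~\cite{HY} refined his argument to show that the splitting is coherently multiplicative.

How many suspensions does the splitting need? Write $r(n)\in\{1,2,\dots,\infty\}$ for the least $r\geq 1$ such that all the inclusions $\Sigma^rF_{n,k}\to\Sigma^r\Omega SU(n)$ admit retractions up to homotopy. James' theorem says that $r(2)=1$. An unpublished manuscript of Cohen, Hopkins and Peterson from 1985~\cite{CHP}, which we know only by its title, asserts that $\Omega SU(3)$ splits in a finite number of suspensions. Mahowald and Richter~\cite{MR} proved that two suspensions are not enough for any $n\geq3$. To our knowledge it has remained open whether $r(n)$ is finite for any $n\geq4$.

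\subsection{Main Results}
We show that $r(n)$ is always finite, and that it is unbounded. Finiteness rests on bar--cobar duality. A ring map out of $\Sigma^\infty_+\Omega X$ is the same thing as a local system on $X$. If $X$ is finite-dimensional, then the obstructions to desuspending the local system lie in a bounded range of degrees, however many cells $\Omega X$ has.

\subsection*{Desuspension of ring maps}
By a \emph{pointed monoid} we mean an $\bb{E}_1$-algebra in pointed spaces under the smash product.

\begin{mainthm}[Theorem~\ref{thm: desuspension}]\label{A}
Let $r\geq2$, let $X$ be a connected CW complex of dimension at most $r$, and let $M$ be a pointed monoid. Every map of $\bb{E}_1$-rings $\Sigma^\infty_+\Omega X\to\Sigma^\infty M$ is the stabilization of a map of spaces $\Sigma^r(\Omega X_+)\to\Sigma^rM$.
\end{mainthm}

A multiplicative grading of $\Sigma^\infty_+\Omega X$ can be recorded by a single ring map with target $\Sigma^\infty(\Omega X\times\bb{N})_+$. Desuspending this map realizes all of the summands at once. A relative form of the argument saves a few more suspensions.

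\begin{mainthm}[Theorem~\ref{thm: graded splitting}]\label{B}
Let $X$ be a $c$-connected CW complex of dimension $d$, with $c\geq1$, and let $\Sigma^\infty_+\Omega X\simeq\bigvee_{k\geq0}R_k$ be a multiplicative grading (Definition~\ref{def: grading}). If $r\geq\max(d-c,1)$, then there is an equivalence of spaces
\[
\Sigma^r\Omega X\simeq\bigvee_{k\geq1}Y_k,\qquad\text{where}\quad\Sigma^\infty Y_k\simeq\Sigma^rR_k.
\]
\end{mainthm}

\subsection*{The loop group of $SU(n)$}
The theorem of Hahn and Yuan supplies such a grading for $X=SU(n)$, and we obtain our main result.

\begin{mainthm}[Theorem~\ref{thm: SU}]\label{C}
For every $n\geq2$ we have $r(n)\leq n^2-3$. In particular,
\[
\Sigma^{n^2-3}\,\Omega SU(n)\simeq\bigvee_{k\geq1}\Sigma^{n^2-3}\,F_{n,k}/F_{n,k-1}.
\]
\end{mainthm}

At odd primes we deduce splittings after finitely many suspensions for the loop spaces of $Sp(n)$, $Spin(2n+1)$, $SU(2n)/Sp(n)$ and $SU(2n+1)/SO(2n+1)$; see Example~\ref{ex: classical}.

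The number of suspensions has to depend on $n$. In the next statement the case $n=\infty$ refers to the filtration of $\Omega SU\simeq BU$ by the spaces $F_{\infty,k}\simeq BU(k)$.

\begin{mainthm}[Theorem~\ref{thm: unbounded}]\label{D}
For every prime $p$ and every $r$ there is an integer $n_0$ such that, for $n_0\leq n\leq\infty$, the inclusion $\Sigma^rF_{n,p}\to\Sigma^rF_{n,p^2}$ has no $p$-local retraction. In particular, $r(n)\to\infty$.
\end{mainthm}

\subsection{Comparison with other stable splittings}
Theorem~\ref{B} accounts for the difference between the examples above. For a sphere $X=S^{c+1}$ it gives James' single suspension. A double loop space of a sphere is the loop space of an infinite-dimensional complex, so the theorem does not apply to it. The same is true of $BU\simeq\Omega SU$. Its stable splitting, due to Snaith~\cite{SnaithBU}, is multiplicative~\cite{HY}, and yet the filtration does not split after finitely many suspensions, by Theorem~\ref{D}. Thus the dimension hypothesis in Theorem~\ref{B} is essential.

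For $M=S^0$, the proof of Theorem~\ref{A} is the classical argument that a stable spherical fibration over an $r$-dimensional complex has a model with fiber $S^r$. Our observation is that the same estimate holds for fibrations whose fibers are free modules over any pointed monoid, regardless of its dimension.

\subsection{Future work}
We leave two problems open.

\subsection*{The growth of $r(n)$}
The proof of Theorem~\ref{D} uses a compactness argument and gives no rate. We expect that the true growth is not far below our upper bound.

\begin{conj}
There is an $\varepsilon>0$ such that $r(n)\geq n^{\varepsilon}$ for all large $n$.
\end{conj}

\subsection*{Stiefel manifolds}
Loop spaces of complex Stiefel manifolds also split stably~\cite{Arone}, and Hahn and Yuan ask whether they do so multiplicatively. Theorem~\ref{B} reduces the following statement to their question.

\begin{conj}
For $0<m<n$, the Mitchell--Richter filtration of $\Omega(U(n)/U(m))$ splits after $n^2-m^2-2m$ suspensions.
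\end{conj}

\subsection{Notation}
\begin{itemize}
\item The sphere spectrum is $\bb{S}$, and $\bb{N}$ is the additive monoid of non-negative integers.
\item For a spectrum $R$ we put $R[t]=R\wedge\Sigma^\infty_+\bb{N}$.
\item The Bousfield--Kan $p$-completion of a space $Y$ is $Y^\wedge_p$.
\item For a finite group $P$, we write $\Rep(P,U(k))$ for the set of conjugacy classes of homomorphisms $P\to U(k)$.
\end{itemize}

\subsection{Conventions}
\begin{itemize}
\item We work in the $\infty$-categories of spaces and spectra, with algebras and modules as in~\cite{HA}. Fibers, retractions and sections are meant in the homotopical sense.
\item A map is \emph{$m$-connected} if it is bijective on $\pi_j$ for $j<m$ and surjective on $\pi_m$. A pointed map from a CW complex of dimension at most $m$ lifts along any $m$-connected pointed map.
\item Homology has integer coefficients unless we say otherwise.
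\end{itemize}

\section{Ring maps and local systems}\label{section: local systems}

In this section we translate ring maps out of $\Sigma^\infty_+\Omega X$ into local systems on $X$, and we compare stable local systems with unstable ones.

\subsection{Holonomy}
Let $A$ be an $\bb{E}_1$-ring. Multiplication makes $\Omega^\infty A$ an $\bb{E}_1$-space, namely the space of endomorphisms of the right $A$-module $A$. Its invertible components form $\GL A$. The classifying space $B\GL A$ is the space of right $A$-modules equivalent to $A$, pointed at $A$; see~\cite{ABGHR}.

\begin{lem}\label{lem: holonomy}
For a pointed connected space $X$, the spaces of the following are naturally equivalent:
\begin{enumerate}
\item maps of $\bb{E}_1$-rings $\Sigma^\infty_+\Omega X\to A$;
\item maps of $\bb{E}_1$-spaces $\Omega X\to\Omega^\infty A$;
\item pointed maps $X\to B\GL A$.
\end{enumerate}
\end{lem}
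\begin{proof}
The first two agree because $\Sigma^\infty_+$ is a symmetric monoidal left adjoint of $\Omega^\infty$. Since $\Omega X$ is grouplike, a map as in (2) factors uniquely through $\GL A$. The bar construction is an equivalence between grouplike $\bb{E}_1$-spaces and pointed connected spaces, which gives (3).
\end{proof}

We call a map as in (3) a \emph{local system}, and the corresponding ring map its \emph{holonomy}.

\subsection{Unstable endomorphisms}
Let $M$ be a pointed monoid. The space $\Sigma^rM=S^r\wedge M$ is the free right $M$-module on $S^r$.

\begin{definition}
For $1\leq r<\infty$, let $\End_r(M)$ be the $\bb{E}_1$-space of endomorphisms of $\Sigma^rM$ in the $\infty$-category of right $M$-modules in pointed spaces. Let $\End_\infty(M)$ be the $\bb{E}_1$-space $\Omega^\infty\Sigma^\infty M$, under multiplication.
\end{definition}

By freeness, the underlying space of $\End_r(M)$ is $\Map_\ast(S^r,\Sigma^rM)=\Omega^r\Sigma^rM$. Note that the $\bb{E}_1$-structure is composition, and not the sum of loops.

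\begin{lem}\label{lem: stabilization}
There is a map of $\bb{E}_1$-spaces
\[
\sigma:\End_r(M)\longrightarrow\End_\infty(M),
\]
natural in $M$, whose underlying map is the stabilization $\Omega^r\Sigma^rM\to\Omega^\infty\Sigma^\infty M$.
\end{lem}
\begin{proof}
The functor $\Sigma^{-r}\Sigma^\infty$ takes right $M$-modules to right $\Sigma^\infty M$-modules, and it takes $\Sigma^rM$ to $\Sigma^\infty M$. Let $\sigma$ be its effect on endomorphisms. Restricting an endomorphism to the generating sphere identifies $\sigma$ with the stabilization. A map $M\to M'$ acts on both sides by extension of scalars. This commutes with $\Sigma^{-r}\Sigma^\infty$, because $\Sigma^\infty$ is symmetric monoidal and preserves colimits.
\end{proof}

\subsection{The desuspension theorem}

\begin{thm}\label{thm: desuspension}
Let $r\geq2$, let $X$ be a pointed connected CW complex of dimension at most $r$, and let $M$ be a pointed monoid. For every map of $\bb{E}_1$-rings $\psi:\Sigma^\infty_+\Omega X\to\Sigma^\infty M$ there is a pointed map $f:\Sigma^r(\Omega X_+)\to\Sigma^rM$ with $\Sigma^\infty f\simeq\Sigma^r\psi$.
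\end{thm}
\begin{proof}
The space $\Sigma^rM$ is $(r-1)$-connected. By the Freudenthal theorem, $\sigma$ is $(r-1)$-connected; since its underlying map is a loop map, this holds at every base point. As $r\geq2$, it is an isomorphism of monoids on $\pi_0$. It therefore restricts to an $(r-1)$-connected map between the invertible components, and
\[
B\,\End_r(M)^\times\longrightarrow B\GL(\Sigma^\infty M)
\]
is $r$-connected. The local system with holonomy $\psi$ lifts along this map. Looping the lift gives a map $\Omega X\to\End_r(M)\simeq\Omega^r\Sigma^rM$ whose stabilization is adjoint to $\psi$. We take $f$ to be its adjoint.
\end{proof}

\begin{cor}
Let $X$ and $X'$ be pointed connected CW complexes such that $\Sigma^\infty_+\Omega X\simeq\Sigma^\infty_+\Omega X'$ as $\bb{E}_1$-rings. Then $\Sigma^r(\Omega X_+)\simeq\Sigma^r(\Omega X'_+)$ for all $r\geq\max(\dim X,2)$.
\end{cor}
\begin{proof}
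Take $M=\Omega X'_+$. The resulting map $f$ is a homology isomorphism between simply connected spaces.
\end{proof}

\section{Multiplicative gradings}\label{section: gradings}

We now apply these ideas to stable splittings. Throughout this section, $X$ is a pointed $c$-connected CW complex with $c\geq1$, and
\[
R=\Sigma^\infty_+\Omega X,\qquad M=(\Omega X\times\bb{N})_+,\qquad M_0=\bb{N}_+.
\]
Thus $\Sigma^\infty M=R[t]$ and $\Sigma^\infty M_0=\bb{S}[t]$. The projection $q:M\to M_0$ is a map of pointed monoids, and the constant loop provides a section of it. We write $\varepsilon=\Sigma^\infty q$.

\subsection{Gradings as ring maps}
We give $\bb{N}$-graded spectra the Day convolution product.

\begin{definition}\label{def: grading}
A \emph{multiplicative grading} of $R$ consists of an $\bb{E}_1$-algebra $R_\ast=(R_k)_{k\geq0}$ in graded spectra, whose unit $\bb{S}\to R_0$ is an equivalence, and an equivalence of $\bb{E}_1$-rings $R\simeq\bigvee_{k\geq0}R_k$. We write $e_k$ for the projection of $H_\ast(\Omega X)$ onto the summand $H_\ast(R_k)$.
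\end{definition}

Since $\Omega X$ is connected, $H_\ast(R_0)=H_0(\Omega X)$ and $\widetilde H_\ast(\Omega X)=\bigoplus_{k\geq1}H_\ast(R_k)$.

\begin{lem}\label{lem: coaction}
A multiplicative grading determines a map of $\bb{E}_1$-rings $\psi:R\to R[t]$ with
\[
\psi_\ast(x)=\sum_{k\geq0}e_k(x)\,t^k\qquad\text{for all }x\in H_\ast(\Omega X).
\]
\end{lem}
\begin{proof}
Let $u$ be the functor taking a graded spectrum to the wedge of its terms. It is symmetric monoidal, and its right adjoint $\delta$ takes a spectrum to the constant graded spectrum. Hence the unit $R_\ast\to\delta u(R_\ast)=\delta(R)$ is a map of graded $\bb{E}_1$-rings. In weight $k$ it is the inclusion $R_k\to R$. As a lax monoidal functor $\bb{N}\to\Sp$, the algebra $\delta(R)$ is constant at $R$, so $u\delta(R)\simeq R[t]$ as $\bb{E}_1$-rings. Apply $u$ to the unit to obtain $\psi$.
\end{proof}

Theorem~\ref{thm: desuspension} already applies to $\psi$. The next subsection improves the resulting bound from $\dim X$ to $\dim X-c$.

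\subsection{A relative connectivity estimate}
We first arrange that $\psi$ is trivial over $\bb{S}[t]$.

\begin{lem}\label{lem: normalization}
For every map of $\bb{E}_1$-rings $\psi:R\to R[t]$ there is a map of $\bb{E}_1$-rings $\psi':R\to R[t]$ such that $\psi'_\ast=\psi_\ast$ on homology, and $\varepsilon\psi'$ is the holonomy of the constant local system.
\end{lem}
\begin{proof}
Let $L:X\to B\GL(R[t])$ have holonomy $\psi$, and let $L_0:X\to B\GL(\bb{S}[t])$ be obtained from $L$ by extension of scalars along $\varepsilon$. The ring $\bb{S}[t]$ is an $\bb{E}_\infty$-ring and $\varepsilon$ is a map of $\bb{S}[t]$-algebras. So $L_0$ has a tensor inverse, and we may form the local system
\[
L'=L_0^{-1}\wedge_{\bb{S}[t]}L:X\longrightarrow B\GL(R[t]).
\]
Let $\psi'$ be its holonomy. Extending scalars along $\varepsilon$ turns $L'$ into $L_0^{-1}\wedge_{\bb{S}[t]}L_0$, which is constant as a pointed map.

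The space $B\GL(H\bb{Z}[t])$ is a $K(\{\pm1\},1)$, and $X$ is simply connected. Hence $H\bb{Z}\wedge L_0$ is also constant as a pointed map. It follows that $H\bb{Z}\wedge L'$ and $H\bb{Z}\wedge L$ are equivalent as pointed maps. They therefore have the same holonomy, and $\psi'_\ast=\psi_\ast$.
\end{proof}

\begin{definition}
For $1\leq r\leq\infty$, let $K_r$ be the fiber of $\End_r(M)\to\End_r(M_0)$ over the identity element.
\end{definition}

Each $K_r$ is an $\bb{E}_1$-space, and Lemma~\ref{lem: stabilization} gives maps of $\bb{E}_1$-spaces $K_r\to K_\infty$.

\begin{lem}\label{lem: relative}
The spaces $K_r$ are connected for $1\leq r\leq\infty$. For finite $r$, the map $K_r\to K_\infty$ is $(r+c-1)$-connected.
\end{lem}
\begin{proof}
The map $\Omega^r\Sigma^rq$ is a loop map, and it has a section which is a loop map. Translation in the loop structure identifies its fiber over the identity element with its fiber over the constant map, compatibly with stabilization. Hence
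\[
\pi_jK_r\cong\ker\big(\pi_{j+r}\Sigma^rM\to\pi_{j+r}\Sigma^rM_0\big),\qquad\pi_jK_\infty\cong\pi_j^s(W),
\]
where $W=M/M_0=\bigvee_{\bb{N}}\Omega X$. The space $W$ is $(c-1)$-connected, so $K_\infty$ is connected.

We may choose a CW model of $\Omega X$ with no cells below dimension $c$ other than the base point. Then the pair $(\Sigma^rM,\Sigma^rM_0)$ is $(r+c-1)$-connected. In particular the inclusion $\Sigma^rM_0\to\Sigma^rM$ is surjective on $\pi_r$, so the kernel above vanishes for $j=0$, and $K_r$ is connected.

For $j\geq1$, the retraction $q$ identifies this kernel with $\pi_{j+r}(\Sigma^rM,\Sigma^rM_0)$, and the map $\pi_jK_r\to\pi_jK_\infty$ is the composite
\[
\pi_{j+r}(\Sigma^rM,\Sigma^rM_0)\longrightarrow\pi_{j+r}(\Sigma^rW)\longrightarrow\pi_j^s(W).
\]
The space $\Sigma^rM_0$ is $(r-1)$-connected. By homotopy excision~\cite[Proposition 4.28]{Hatcher}, the first map is bijective for $j+r\leq2r+c-2$ and surjective for $j+r=2r+c-1$. By the Freudenthal theorem, the second is bijective for $j+r\leq2r+2c-2$. Since $c\geq1$, the second range includes $j+r=2r+c-1$. Thus the composite is bijective for $j<r+c-1$ and surjective for $j=r+c-1$.
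\end{proof}

\subsection{The splitting theorem}
From now on suppose that $X$ has finite dimension $d$, that $R$ has a multiplicative grading, and that $r\geq\max(d-c,1)$.

\begin{prop}\label{prop: total map}
There is a map
\[
g:\Sigma^r\Omega X\longrightarrow\bigvee_{k\geq1}\Sigma^r\Omega X
\]
whose $k$-th component $g_k$ induces $e_k$ on reduced homology.
\end{prop}
\begin{proof}
Take $\psi$ from Lemma~\ref{lem: coaction} and replace it by $\psi'$ as in Lemma~\ref{lem: normalization}. The triviality of $\varepsilon\psi'$ means that the map of $\bb{E}_1$-spaces $\Omega X\to\End_\infty(M)$ adjoint to $\psi'$ factors through $K_\infty$. This factorization is classified by a pointed map $X\to BK_\infty$.

By Lemma~\ref{lem: relative}, the $\bb{E}_1$-spaces $K_r$ and $K_\infty$ are grouplike, and $BK_r\to BK_\infty$ is $(r+c)$-connected. Since $d\leq r+c$, our map lifts to $BK_r$. Looping the lift gives
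\[
\Omega X\longrightarrow K_r\longrightarrow\End_r(M)\simeq\Omega^r\Sigma^rM.
\]
The adjoint is a map
\[
f:\Sigma^r(\Omega X_+)\longrightarrow\Sigma^rM=\bigvee_{k\geq0}\Sigma^r(\Omega X_+)
\]
which stabilizes to $\Sigma^r\psi'$. Its $k$-th component therefore induces $e_k$.

Since $r\geq1$, the collapse $\Sigma^r(\Omega X_+)\to\Sigma^r\Omega X$ has a section. To obtain $g$, precompose $f$ with such a section, discard the summand $k=0$, and apply the collapse to each remaining summand.
\end{proof}

\begin{thm}\label{thm: graded splitting}
There are simply connected spaces $Y_k$ with $\Sigma^\infty Y_k\simeq\Sigma^rR_k$, and an equivalence
\[
\Sigma^r\Omega X\xrightarrow{\ \simeq\ }\bigvee_{k\geq1}Y_k
\]
which on homology carries the summand $\Sigma^rH_\ast(R_k)$ isomorphically onto $\widetilde H_\ast(Y_k)$.
\end{thm}
\begin{proof}
Let $Y_k$ be the mapping telescope of the self-map $g_k$ of $\Sigma^r\Omega X$. Since $e_k$ is idempotent, $\widetilde H_\ast(Y_k)=\Sigma^rH_\ast(R_k)$, and the inclusion $\Sigma^r\Omega X\to Y_k$ induces $e_k$. The composite
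\[
\Sigma^r\Omega X\xrightarrow{\ g\ }\bigvee_{k\geq1}\Sigma^r\Omega X\longrightarrow\bigvee_{k\geq1}Y_k
\]
thus induces $x\mapsto(e_kx)_{k\geq1}$, which is an isomorphism. All of these spaces are simply connected, so the composite is an equivalence. Finally,
\[
\Sigma^rR_k\longrightarrow\Sigma^rR\longrightarrow\Sigma^\infty\Sigma^r\Omega X\longrightarrow\Sigma^\infty Y_k
\]
is a homology isomorphism of connective spectra, hence an equivalence.
\end{proof}

\section{The loop group of \texorpdfstring{$SU(n)$}{SU(n)}}\label{section: SU}

In this section we prove Theorem~\ref{C} and extend it to some other classical spaces at odd primes.

\subsection{The Bott filtration}\label{subsection: Bott}
We use the following facts from~\cite{Mitchell}; they are also reviewed in~\cite{HY}.
\begin{enumerate}
\item The Pontryagin ring $H_\ast(\Omega SU(n))$ is $\bb{Z}[b_1,\dots,b_{n-1}]$, with $|b_i|=2i$. The space $F_{n,k}$ is a connected finite complex with even-dimensional cells. Its homology is the span of the monomials of length at most $k$.
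\item The filtrations are compatible as $n$ increases. Their colimit is the filtration of $\Omega SU\simeq BU$ by the standard maps $BU(1)\to BU(2)\to\cdots$.
\end{enumerate}
By (1), the map $F_{n,k}\to BU(k)$ from (2) is a homology isomorphism in degrees less than $2n$. Both spaces are simply connected, so this map is $(2n-1)$-connected.

The essential input is the following theorem.

\begin{thm}[{Hahn--Yuan~\cite[Theorems 4.6 and 6.1]{HY}}]\label{thm: HY}
The spectra $\Sigma^\infty_+F_{n,k}$ form an $\bb{E}_1$-algebra in filtered spectra whose colimit is the $\bb{E}_1$-ring $\Sigma^\infty_+\Omega SU(n)$. As a filtered $\bb{E}_1$-algebra it is equivalent to its associated graded, filtered by
\[
R_0\longrightarrow R_0\vee R_1\longrightarrow R_0\vee R_1\vee R_2\longrightarrow\cdots,
\]
where $R_0=\bb{S}$ and $R_k=\Sigma^\infty F_{n,k}/F_{n,k-1}$ for $k\geq1$.
\end{thm}

Passing to colimits gives a multiplicative grading of $\Sigma^\infty_+\Omega SU(n)$ for which
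\[
H_\ast(F_{n,k})=\bigoplus_{j\leq k}H_\ast(R_j).
\]
In particular $H_\ast(R_1)$ is spanned by the $b_i$. By multiplicativity, $H_\ast(R_k)$ contains the monomials of length $k$. Since the monomials span $H_\ast(\Omega SU(n))$, those of length $k$ span $H_\ast(R_k)$.

\subsection{The finite splitting}

\begin{thm}\label{thm: SU}
Let $n\geq2$ and $r\geq n^2-3$. Every inclusion $\Sigma^rF_{n,k}\to\Sigma^r\Omega SU(n)$ has a retraction, and there is an equivalence
\[
\bigvee_{k\geq1}\Sigma^rF_{n,k}/F_{n,k-1}\xrightarrow{\ \simeq\ }\Sigma^r\Omega SU(n).
\]
\end{thm}
\begin{proof}
The manifold $SU(n)$ is $2$-connected and has dimension $n^2-1$, so Theorem~\ref{thm: graded splitting} applies to the grading above. The composite
\[
\Sigma^rF_{n,k}\longrightarrow\Sigma^r\Omega SU(n)\xrightarrow{\ \simeq\ }\bigvee_{j\geq1}Y_j\longrightarrow\bigvee_{1\leq j\leq k}Y_j
\]
is a homology isomorphism of simply connected spaces, and so an equivalence. This gives the retractions.

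In particular, $\Sigma^rF_{n,k-1}\to\Sigma^rF_{n,k}$ has a retraction. Add it to the quotient map, using the suspension coordinate. The result is a homology isomorphism, hence an equivalence,
\[
\Sigma^rF_{n,k}\longrightarrow\Sigma^rF_{n,k-1}\vee\Sigma^rF_{n,k}/F_{n,k-1}.
\]
Its inverse provides a section $s_k:\Sigma^rF_{n,k}/F_{n,k-1}\to\Sigma^rF_{n,k}$ of the quotient map. By induction on $k$, the maps $s_1,\dots,s_k$ define a homology isomorphism from the wedge of the first $k$ quotients to $\Sigma^rF_{n,k}$. The wedge of all the $s_k$ is therefore the required equivalence.
\end{proof}

\subsection{Retracts of \texorpdfstring{$SU(n)$}{SU(n)}}
The map $g$ of Proposition~\ref{prop: total map} also splits the loop space of any retract of $SU(n)$. The retraction need not respect the grading.

\begin{cor}\label{cor: retract}
Let $p$ be a prime, let $Y$ be a pointed retract of $SU(n)_{(p)}$, and let $J$ be the augmentation ideal of $H_\ast(\Omega Y;\bb{Z}_{(p)})$. For $r\geq n^2-3$ there is an equivalence
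\[
\Sigma^r\Omega Y\simeq\bigvee_{k\geq1}T_k,
\]
where $T_k$ is a finite $p$-local complex with $\widetilde H_\ast(T_k)\cong\Sigma^r(J^k/J^{k+1})$.
\end{cor}
\begin{proof}
We work $p$-locally. Let $i:\Omega Y\to\Omega SU(n)$ and $\rho:\Omega SU(n)\to\Omega Y$ be the looped inclusion and retraction. They induce maps of augmented algebras on homology. Let $I$ be the augmentation ideal of $H_\ast(\Omega SU(n))$. Then $I^k=\bigoplus_{j\geq k}H_\ast(R_j)$. So $e_k$ has image in $I^k$, vanishes on $I^{k+1}$, and induces the identity on $I^k/I^{k+1}$. It follows that $h_k=\rho_\ast e_ki_\ast$ has image in $J^k$, vanishes on $J^{k+1}$, and induces the identity on $J^k/J^{k+1}$.

Let $T_k$ be the telescope of $\Sigma^r\rho\circ g_k\circ\Sigma^ri$. By the properties of $h_k$, its reduced homology is $\Sigma^r(J^k/J^{k+1})$. This is a quotient of $\Sigma^r(I^k/I^{k+1})$, and so is finitely generated. Thus $T_k$ is a finite $p$-local complex.

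The composite
\[
\Sigma^r\Omega Y\xrightarrow{\ g\circ\Sigma^ri\ }\bigvee_k\Sigma^r\Omega SU(n)\xrightarrow{\ \bigvee\Sigma^r\rho\ }\bigvee_k\Sigma^r\Omega Y\longrightarrow\bigvee_kT_k
\]
induces a map $J\to\bigoplus_kJ^k/J^{k+1}$. If $x\in J^j$, then the components of its image with $k<j$ vanish, and the $j$-th component is the class of $x$. Since the $J$-adic filtration is finite in each degree, this map is an isomorphism. The composite is therefore an equivalence.
\end{proof}

\begin{ex}\label{ex: classical}
At an odd prime, the splittings of Harris~\cite{Harris} read
\begin{align*}
SU(2n)&\simeq Sp(n)\times SU(2n)/Sp(n),\\
SU(2n+1)&\simeq Spin(2n+1)\times SU(2n+1)/SO(2n+1).
\end{align*}
For each of the four factors, a finite suspension of the loop space is thus a wedge of finite $p$-local complexes.
\end{ex}

\section{The number of suspensions is unbounded}\label{section: unbounded}

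We prove Theorem~\ref{D} by testing a retraction on classifying spaces of finite $p$-groups. After finitely many suspensions, maps from such a space to $BU(p)$ are $p$-adic combinations of representations. We then exhibit a representation which a retraction would extend to a larger group, although it has no such extension.

Fix a prime $p$ and an integer $r\geq2$, and put $Z=(\Sigma^rBU(p))^\wedge_p$.

\subsection{Maps out of suspended classifying spaces}
We need two known results. The first is due to Dwyer and Zabrodsky~\cite{DZ}; for the form with a completed target, see~\cite[Theorem 3.2]{JMO}.

\begin{thm}\label{thm: DZ}
For a finite $p$-group $P$, the classifying space construction induces an equivalence
\[
\coprod_{\rho\in\Rep(P,U(k))}BC(\rho)^\wedge_p\xrightarrow{\ \simeq\ }\Map(BP,BU(k)^\wedge_p),
\]
where $C(\rho)$ is the centralizer of the image of $\rho$.
\end{thm}

The second is a special case of a result of Broto, Levi and Oliver. They treat finite categories over which higher limits vanish above a fixed degree, a condition which holds for every finite poset.

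\begin{thm}[{\cite[Proposition 4.2]{BLO}}]\label{thm: BLO}
Let $P$ be a finite $p$-group and let $F$ be a diagram of spaces indexed by a finite poset. Suppose that, for every object $a$ and every subgroup $P_0\leq P$, the space $\Map(BP_0,F(a))$ is $p$-complete and has finite mod $p$ cohomology in each degree. Then the natural map
\[
\big(\hocolim\Map(BP,F)\big)^\wedge_p\longrightarrow\Map\big(BP,(\hocolim F)^\wedge_p\big)
\]
is an equivalence.
\end{thm}

\begin{definition}
For a finite $p$-group $P$, let
\[
L(P)=[\Sigma^r(BP_+),Z]=\pi_r\Map(BP,Z).
\]
For $\rho:P\to U(p)$, let $\langle\rho\rangle\in L(P)$ be the class of the $r$-fold suspension of $B\rho:BP_+\to BU(p)$, followed by completion.
\end{definition}

The trivial homomorphism gives the zero class, and restriction to a subgroup $Q$ takes $\langle\rho\rangle$ to $\langle\rho|_Q\rangle$.

\begin{prop}\label{prop: L}
The group $L(P)$ is the free $\bb{Z}_p$-module on the classes $\langle\rho\rangle$, where $\rho$ runs over the nontrivial elements of $\Rep(P,U(p))$.
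\end{prop}
\begin{proof}
Consider the poset of proper subsets of $\{0,\dots,r\}$. For a pointed space $Y$, the diagram with value $Y$ at the empty set and a point elsewhere has homotopy colimit the join $Y\ast S^{r-1}\simeq\Sigma^rY$. Take $Y=BU(p)^\wedge_p$. Centralizers of subgroups of $U(p)$ are products of unitary groups, so Theorem~\ref{thm: DZ} verifies the hypotheses of Theorem~\ref{thm: BLO}. We obtain an equivalence
\[
\big(\Sigma^r\Map(BP,Y)\big)^\wedge_p\xrightarrow{\ \simeq\ }\Map\big(BP,(\Sigma^rY)^\wedge_p\big)\simeq\Map(BP,Z).
\]
The space $\Sigma^r\Map(BP,Y)$ is $(r-1)$-connected. By the Hurewicz theorem, its $r$-th homotopy group is free abelian on the components of $\Map(BP,Y)$ other than that of the constant map. These form a finite set, indexed by the nontrivial $\rho$, and the generator indexed by $\rho$ maps to $\langle\rho\rangle$. Completion tensors this group with $\bb{Z}_p$.
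\end{proof}

\subsection{A wreath product obstruction}
Let $Q$ be a nonabelian group of order $p^3$, and let $V:Q\to U(p)$ be an irreducible representation. Let
\[
P=Q\wr C_p=Q^{\times p}\rtimes C_p,
\]
and regard $Q$ as the first factor of $Q^{\times p}$. The group $P$ acts on $V^{\oplus p}$, with $C_p$ permuting the summands. Call this representation $V':P\to U(p^2)$. Its restriction to $Q$ is the sum of $V$ and a trivial representation.

Choose CW models of $BQ$ and $BP$ with finite skeleta $BQ^{(m)}$ and $BP^{(m)}$, such that $BQ\to BP$ is cellular.

\begin{lem}\label{lem: obstruction}
There is an integer $m$ such that no map $\Sigma^r(BP^{(m)}_+)\to Z$ restricts on $\Sigma^r(BQ^{(m)}_+)$ to the restriction of $\langle V\rangle$.
\end{lem}
\begin{proof}
No homomorphism $\rho:P\to U(p)$ restricts to $V$ on $Q$. Indeed, the second factor of $Q^{\times p}$ commutes with the first, so by Schur's lemma it would act by scalars. It is conjugate in $P$ to the first factor, which would then act by scalars as well. Any homomorphism between finitely generated $\bb{Z}_p$-modules is $\bb{Z}_p$-linear, so Proposition~\ref{prop: L} now shows that $\langle V\rangle$ is not in the image of $L(P)\to L(Q)$.

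For $G=P$ or $Q$, put $L_m(G)=\pi_r\Map(BG^{(m)},Z)$. The space $Z$ is the $p$-completion of a simply connected space of finite type. Hence the groups $\pi_j\Map(BG^{(m)},Z)$, for $j\geq2$, are finitely generated $\bb{Z}_p$-modules. They are compact, and the restriction maps between them are continuous. The $\lim^1$ term in the Milnor sequence therefore vanishes, and $L(G)=\lim_mL_m(G)$.

Let $S_m\subset L_m(P)$ be the set of classes whose image in $L_m(Q)$ is the restriction of $\langle V\rangle$. These sets form a tower of compact Hausdorff spaces. If all of them were nonempty, so would be their limit, and $\langle V\rangle$ would lie in the image of $L(P)$. Hence some $S_m$ is empty.
\end{proof}

\begin{thm}\label{thm: unbounded}
For every prime $p$ and every $r$ there is an integer $n_0$ such that, for $n_0\leq n\leq\infty$, the inclusion $\Sigma^rF_{n,p}\to\Sigma^rF_{n,p^2}$ has no $p$-local retraction. In particular, $r(n)\to\infty$.
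\end{thm}
\begin{proof}
The suspension of a retraction is a retraction, so we may assume that $r\geq2$. Take $m$ from Lemma~\ref{lem: obstruction}, and choose $n_0$ with $2n_0-1>m$. Let $n\geq n_0$.

By Section~\ref{subsection: Bott}, the maps $F_{n,k}\to BU(k)$ are $(m+1)$-connected. So $BV$ and $BV'$ lift, on $m$-skeleta, to maps
\[
v:BQ^{(m)}\longrightarrow F_{n,p},\qquad v':BP^{(m)}\longrightarrow F_{n,p^2}.
\]
The two resulting maps $BQ^{(m)}\to F_{n,p^2}$ become homotopic in $BU(p^2)$, because $V'|_Q$ is the sum of $V$ and a trivial representation. By the same connectivity, they are homotopic in $F_{n,p^2}$.

Suppose that there were a $p$-local retraction $\rho$. The composite
\[
\Sigma^r(BP^{(m)}_+)\xrightarrow{\ \Sigma^rv'\ }\Sigma^rF_{n,p^2}\xrightarrow{\ \rho\ }(\Sigma^rF_{n,p})_{(p)}\longrightarrow Z
\]
would restrict on $\Sigma^r(BQ^{(m)}_+)$ to the map induced by $v$, which is the restriction of $\langle V\rangle$. This contradicts Lemma~\ref{lem: obstruction}.

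Finally, a retraction of $\Sigma^r\Omega SU(n)$ onto $\Sigma^rF_{n,p}$ restricts to a retraction of $\Sigma^rF_{n,p^2}$. Hence $r(n)>r$ for all $n\geq n_0$.
\end{proof}

\end{document}
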